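\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\FMf}{\mathcal{FM}_{\mathrm{fin}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diag}{diag}

\title{A short proof that factorizable channels can require\\ infinite dimensional ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Musat and R\o rdam that, in each dimension $\ge 11$, some limit of channels with finite dimensional ancilla is factorizable only with ancillas of type II$_1$. The proof reads the relation $vu=\lambda uv$ off two unitary $2\times 2$ matrices, and it works in each dimension $\ge 5$. A variation reaches dimension $3$, which is optimal. We also recover the full statement of Musat and R\o rdam about their explicit Schur multipliers, by writing down five projections with scalar sum in closed form. Finally, we show that the hyperfinite II$_1$ factor is an ancilla for these multipliers also at the two extremal parameter values.
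\end{abstract}

\section{Introduction}

\noindent Factorizable maps go back to the work of Anantharaman-Delaroche, \cite{AD}, in non-commutative ergodic theory. For matrix algebras, Haagerup and Musat, \cite{HM}, identified them with the channels
\begin{equation}\label{eq:T}
T_U(x)=(\mathrm{id}_k\otimes\tau)\big(U(x\otimes 1_N)U^*\big),\qquad x\in M_k(\C),
\end{equation}
where $N$ is a von Neumann algebra with a normal faithful tracial state $\tau$, and $U$ is a unitary in $M_k(\C)\otimes N=M_k(N)$. One calls $N$ an \emph{ancilla} for the channel. We write $\FMf(k)$ for the set of channels on $M_k(\C)$ that have a finite dimensional ancilla.

Musat and R\o rdam proved in \cite[Theorem 4.1]{MR} that $\FMf(k)$ is not closed when $k\ge 11$. They exhibited Schur multipliers in its closure all of whose ancillas are of type II$_1$, and an appendix by Ozawa showed that the hyperfinite II$_1$ factor $\cR$ is one of these ancillas, except possibly for two parameter values. Their proof starts from the theorem of Kruglyak, Rabanovich and Samoilenko, \cite{KRS}, on projections with scalar sum. It passes from moments of projections to moments of unitaries by a device of Regev, Slofstra and Vidick, and from there to channels by the description of factorizable Schur multipliers in \cite{HM}.

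The simplest earlier proof of non-closure known to us, which also gives the best earlier bound $k\ge 8$, is due to Mori, \cite{Mori}; see also the survey \cite{Musat}. He keeps the last two steps, and replaces the first by the fact, from \cite{BNS}, that each scalar of modulus one is a product of four symmetries in $\cR$. A determinant then excludes finite dimensional ancillas.

In Section~\ref{sec:main} we keep Mori's idea of ending with a determinant, but we need none of the three steps. A channel $T_U$ remembers the linear relations among the entries of $U$. The earlier proofs take $U$ diagonal, and must then manufacture multiplicative relations out of symmetries and auxiliary unitaries. If $U$ is not diagonal, such relations are already there: for unitaries $a$ and $b$, the matrix
\[
\frac1{\sqrt2}\begin{pmatrix}1&b\\ a&-c\end{pmatrix}
\]
is unitary exactly when $c=ab$. (This is akin to Walter's description of the product of two unitaries by positivity of a $3\times3$ matrix, \cite{Walter}.) Two such blocks turn $vu=\lambda uv$ into a linear relation. This gives non-closure, the necessity of type II$_1$ and the sufficiency of $\cR$, for all $k\ge5$. A few more lines give the same for all $k\ge3$, see Theorem~\ref{thm:main}. One cannot go lower, since M\"uller-Hermes and Perry, \cite{MHP}, proved that $M_4(\C)$ is an ancilla for every unital channel on $M_2(\C)$.

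Sections~\ref{sec:proj} and~\ref{sec:schur} are needed only for the part of \cite[Theorem 4.1]{MR} that concerns the particular Schur multipliers considered there. Here the outline is that of \cite{MR}, and the simplification lies in the hard step, the existence of the projections. One formula, in Lemma~\ref{lem:five}, replaces both the sewing construction of \cite{KRS} and Ozawa's hyperfiniteness criterion. No result from \cite{MR}, \cite{KRS} or \cite{Mori} is assumed anywhere.

In the Appendix, on which nothing else depends, we use a theorem of Jones and Pimsner--Popa to treat the two parameter values left open in \cite{MR}.

\section{Non-closure from a commutation relation}\label{sec:main}

\noindent Throughout, $M$ and $N$ are von Neumann algebras with normal faithful tracial states, both denoted by $\tau$, and $\|x\|_2=\tau(x^*x)^{1/2}$. A \emph{symmetry} is a self-adjoint unitary. We use the following standard facts. Isometries in $N$ are unitary. If $N$ is not of type II$_1$, then it has a direct summand $M_d(\C)\otimes A$ with $A$ abelian, and hence a unital representation on $\C^d$, for some $d\ge1$. The crossed product of an essentially free, ergodic, probability measure preserving action of a countably infinite amenable group is isomorphic to $\cR$, and so is every non-zero corner of $M_n(\cR)$, see \cite{Connes}.

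The first observation is implicit in \cite[Theorem 2.2]{HM}.

\begin{lemma}\label{lem:linear}
Let $U\in M_k(M)$ and $W\in M_k(N)$ be unitaries with $T_U=T_W$. Then each linear relation $\sum_{j,l}c_{jl}U_{jl}=0$ with scalar coefficients also holds for the entries of $W$.
\end{lemma}

\begin{proof}
By \eqref{eq:T}, the $(j,m)$ entry of $T_U(e_{lr})$ is $\tau(U_{jl}U_{mr}^*)$, where $e_{lr}$ are the matrix units. Hence $\|\sum c_{jl}W_{jl}\|_2=\|\sum c_{jl}U_{jl}\|_2$.
\end{proof}

\noindent For $\lambda$ in the unit circle $\T$, a \emph{$\lambda$-pair} is a pair $(u,v)$ of unitaries with $vu=\lambda uv$.

\begin{proposition}\label{prop:five}
Let $k\ge5$, let $(u,v)$ be a $\lambda$-pair in $M$, and consider the unitary
\begin{equation}\label{eq:U5}
U=\frac1{\sqrt2}\begin{pmatrix}1&v\\ u&-uv\end{pmatrix}\oplus\frac1{\sqrt2}\begin{pmatrix}1&u\\ v&-vu\end{pmatrix}\oplus 1_{k-4}\in M_k(M).
\end{equation}
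Then every ancilla $N$ for $T_U$ contains a $\lambda$-pair.
\end{proposition}

\begin{proof}
Let $W\in M_k(N)$ be a unitary with $T_W=T_U$. By Lemma~\ref{lem:linear},
\[
W=\frac1{\sqrt2}\begin{pmatrix}w&b\\ a&-c\end{pmatrix}\oplus\frac1{\sqrt2}\begin{pmatrix}w&a\\ b&-\lambda c\end{pmatrix}\oplus w1_{k-4},
\]
for some $a,b,c,w\in N$. The last summand shows that $w$ is unitary. Multiplying all entries on the left by $w^*$, we may assume that $w=1$. The first column of each $2\times2$ block has length one, so $a^*a=b^*b=1$, and $a,b$ are unitary. The two columns of each block are orthogonal, so $b=a^*c$ and $a=\lambda b^*c$. Thus $ba=\lambda c=\lambda ab$.
\end{proof}

\noindent The next proposition is needed only for the dimensions $3$ and $4$.

\begin{proposition}\label{prop:three}
The conclusion of Proposition~\ref{prop:five} holds for all $k\ge3$, if \eqref{eq:U5} is replaced by
\begin{equation}\label{eq:U3}
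U=\begin{pmatrix}
u^2/\sqrt3 & uv/\sqrt6 & u/\sqrt2\\
vu/\sqrt3 & v^2/\sqrt6 & -v/\sqrt2\\
u/\sqrt3 & -2v/\sqrt6 & 0
\end{pmatrix}\oplus 1_{k-3}.
\end{equation}
\end{proposition}

\begin{proof}
The $3\times 3$ block is unitary, being a real orthogonal matrix multiplied on both sides by $\diag(u,v,1)$. Let $W\in M_k(N)$ be a unitary with $T_W=T_U$. By Lemma~\ref{lem:linear}, $W$ is block diagonal, and its first block is a unitary of the form
\[
V=\begin{pmatrix}
x/\sqrt3 & c/\sqrt6 & a/\sqrt2\\
\lambda c/\sqrt3 & y/\sqrt6 & -b/\sqrt2\\
a/\sqrt3 & -2b/\sqrt6 & 0
\end{pmatrix}.
\]
The third column and the third row give $a^*a+b^*b=2$ and $aa^*+2bb^*=3$. Since $\tau$ is a trace,
\[
\|b^*b-1\|_2=\|a^*a-1\|_2=\|aa^*-1\|_2=2\|bb^*-1\|_2=2\|b^*b-1\|_2 .
\]
Hence $a$ and $b$ are unitary. Multiplying all entries on the left by $b^*$, we may assume that $b=1$. Now $(V^*V)_{31}=0$ gives $x=\lambda ac$, and $(VV^*)_{13}=0$ gives $x=ca$. Finally, the first column gives $3=x^*x+c^*c+a^*a=2c^*c+1$, so $c$ is unitary. Thus $(a,c)$ is a $\lambda$-pair.
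\end{proof}

\begin{theorem}\label{thm:main}
For each $k\ge3$, the closure of $\FMf(k)$ contains a channel that has $\cR$ as an ancilla, and all of whose ancillas are of type II$_1$. In particular, $\FMf(k)$ is not compact.
\end{theorem}

\begin{proof}
If $\lambda^d=1$, then the cyclic shift $u$ and $v=\diag(1,\lambda,\dots,\lambda^{d-1})$ form a $\lambda$-pair in $M_d(\C)$. If $\lambda\in\T$ is not a root of unity, then the canonical generators of the crossed product $L^\infty(\T)\rtimes\Z\cong\cR$ by the rotation through $\lambda$ form a $\lambda$-pair.

Let $\lambda\ne\pm1$, let $(u,v)$ be a $\lambda$-pair, and let $U$ be given by \eqref{eq:U5}, or by \eqref{eq:U3} if $k<5$. Conjugation by $u$ and by $v$ multiplies $u^mv^l$ by $\lambda^{-l}$ and $\lambda^m$, respectively. Hence $\tau(u^mv^l)=0$ when $|m|,|l|\le2$ and $(m,l)\ne(0,0)$, so $1,u,v,u^2,uv,v^2$ are orthonormal. Each entry of $U$ is a constant, or a constant times $\lambda$, multiplied by one of these six elements. Therefore $\Phi_\lambda:=T_U$ depends only on $\lambda$, and it does so continuously.

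Fix $\lambda\in\T$ which is not a root of unity. Then $\cR$ is an ancilla for $\Phi_\lambda$, and approximating $\lambda$ by roots of unity shows that $\Phi_\lambda$ lies in the closure of $\FMf(k)$. Every ancilla $N$ for $\Phi_\lambda$ contains a $\lambda$-pair, by Proposition~\ref{prop:five} or~\ref{prop:three}. If $N$ were not of type II$_1$, then some $M_d(\C)$ would contain a $\lambda$-pair, and taking determinants would give $\lambda^d=1$.
\end{proof}

\begin{example}
For $k=3$ we have $\Phi_\lambda(x)=\sum_{j=1}^5K_jxK_j^*$, where $K_1,\dots,K_5$ are
\[
\frac{e_{11}}{\sqrt3},\qquad \frac{e_{22}}{\sqrt6},\qquad \frac{e_{12}}{\sqrt6}+\frac{\lambda e_{21}}{\sqrt3},\qquad \frac{e_{13}}{\sqrt2}+\frac{e_{31}}{\sqrt3},\qquad \frac{e_{23}}{\sqrt2}+\frac{2e_{32}}{\sqrt6}.
\]
\end{example}

\begin{remark}
The proof shows that the ancillas for $\Phi_\lambda$ are precisely the algebras $N$ that contain a $\lambda$-pair. If $\lambda$ has finite order $q\ge3$, then $M_d(\C)$ is therefore an ancilla if and only if $q$ divides $d$. So the size of the smallest ancilla is unbounded on $\FMf(k)$, for each $k\ge3$. For $k\ge 11$ this was shown in \cite[Section 4]{MR}. The channels $\Phi_\lambda$ are not Schur multipliers, and we do not improve Mori's bound $k\ge8$ within that class.
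\end{remark}

\section{Projections with scalar sum}\label{sec:proj}

\noindent We now construct the projections that underlie the Schur multipliers of \cite{MR}. Let $\Lambda_n$ consist of the rational numbers that are sums of $n$ projections in some full matrix algebra, together with the irrational numbers that are sums of $n$ projections in $\cR$. (Scalars are identified with multiples of the unit.)

The lemma below uses the classical way of recognizing a sum of two projections by its symmetry about $1$, cf.\ Fillmore, \cite{Fillmore}. For earlier constructions of projections with scalar sum from small matrix blocks, see \cite{RS} and \cite{KRS}.

\begin{lemma}\label{lem:five}
The set $\Lambda_5$ contains $[2,3]$.
\end{lemma}

\begin{proof}
Clearly $3\in\Lambda_5$. Let $2\le\alpha<3$, and consider the reflections $x\mapsto-x$ and $x\mapsto2\alpha-x$ of $\R/\Z$. If $\alpha$ is irrational, they generate an essentially free ergodic action of the infinite dihedral group $D_\infty$ on $X=\R/\Z$, and we put $N=L^\infty(X)\rtimes D_\infty\cong\cR$. If $\alpha\in d^{-1}\Z$, they preserve $X=\{\frac1{2d},\frac3{2d},\dots,\frac{2d-1}{2d}\}$, and we put $N=B(\ell^2(X))\cong M_d(\C)$. In both cases $N$ contains $L^\infty(X)$ and symmetries $s_1,s_2$ implementing the two reflections, and almost every $x\in X$ differs from $0$ and $\alpha$.

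Writing $\{x\}\in[0,1)$ for the fractional part, define $h_1,h_2\in L^\infty(X)$ by
\[
h_1(x)=\{x\}-\tfrac12,\qquad h_2(x)=\{\alpha-x\}-\tfrac12 .
\]
Since $\{-y\}=1-\{y\}$ for $y\notin\Z$, we have $s_jh_j=-h_js_j$. Hence $h_j\pm s_j(1-h_j^2)^{1/2}$ are symmetries, and
\[
p_j^\pm=\tfrac12\big(1+h_j\pm s_j(1-h_j^2)^{1/2}\big),\qquad j=1,2,
\]
are four projections. Their sum is the function $1+\{x\}+\{\alpha-x\}$, which takes only the values $1+\{\alpha\}=\alpha-1$ and $2+\{\alpha\}=\alpha$. Subtracting it from $\alpha$ leaves the fifth projection.
\end{proof}

\noindent To enlarge the interval we use the two reflections of \cite{KRS}, as is done there and in Ozawa's appendix to \cite{MR}. The second one is the Naimark complement.

\begin{lemma}\label{lem:reflect}
If $\gamma\in\Lambda_n$, then $n-\gamma\in\Lambda_n$. If, moreover, $\gamma>1$, then $\gamma':=\gamma/(\gamma-1)\in\Lambda_n$.
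\end{lemma}

\begin{proof}
Both operations preserve rationality and irrationality. Let $p_1,\dots,p_n\in N$ be projections with sum $\gamma$, where $N$ is a full matrix algebra or $\cR$, as appropriate. The projections $1-p_j$ have sum $n-\gamma$. In $M_n(N)$, put $E_j=e_{jj}\otimes p_j$. The matrix $P=\gamma^{-1}[p_jp_l]_{j,l}$ is a projection below $\sum_jE_j$, and the projection $F=\sum_jE_j-P$ satisfies $\gamma'E_jFE_j=E_j$. Thus $F\ne0$, and $\sqrt{\gamma'}FE_j$ is a partial isometry. The range projections $\gamma'FE_jF$ have sum $\gamma'F$. They lie in $FM_n(N)F$, which is a full matrix algebra or a copy of $\cR$, according as $N$ is.
\end{proof}

\begin{proposition}\label{prop:sums}
If $n\ge5$ and $\alpha(n-\alpha)>n$, then $\alpha\in\Lambda_n$.
\end{proposition}

\begin{proof}
Adding $n-5$ projections equal to $0$ or $1$ to those of Lemma~\ref{lem:five} gives $[2,n-2]\subseteq\Lambda_n$. Using $\alpha\mapsto n-\alpha$, we may therefore assume that $\alpha<2$. The function $\delta(x)=x(n-x)-n$ is increasing for $x\le2$, and $\delta(1)<0<\delta(\alpha)$, so $\alpha>1$. For $\alpha\le x<2$, put $f(x)=n-x/(x-1)$. Then
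\[
f(x)<n-2,\qquad f(x)-x=\frac{\delta(x)}{x-1}\ge\delta(\alpha).
\]
Hence the iterates $\alpha,f(\alpha),f(f(\alpha)),\dots$ reach $[2,n-2]$ in finitely many steps. By Lemma~\ref{lem:reflect}, $f(x)\in\Lambda_n$ implies $x\in\Lambda_n$, so $\alpha\in\Lambda_n$.
\end{proof}

\section{Schur multipliers that require ancilla of type II$_1$}\label{sec:schur}

\noindent For $n\ge5$, let
\[
\Pi_n=\{t\in\R: t(1-t)\ge1/n\}=\big[\tfrac12(1-\sqrt{1-4/n}),\tfrac12(1+\sqrt{1-4/n})\big].
\]
Given $t\in\Pi_n$, put $s=2t-1$. Let $G$ be the $n\times n$ matrix with $1$ on the diagonal and $(ns^2-1)/(n-1)$ elsewhere, let $\xi\in\C^n$ be the column with all entries $1$, and let $J=\xi\xi^*$. The matrix of \cite[Example 3.5]{MR} is
\[
B_t^{(n)}=\begin{pmatrix}
1 & s\,\xi^* & \frac{s-i}{\sqrt2}\,\xi^*\\[3pt]
s\,\xi & G & \frac1{\sqrt2}(G-isJ)\\[3pt]
\frac{s+i}{\sqrt2}\,\xi & \frac1{\sqrt2}(G+isJ) & \frac12(G+J)
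\end{pmatrix}.
\]
Let $S_t$ denote entrywise multiplication by $B_t^{(n)}$ on $M_{2n+1}(\C)$. Theorem~\ref{thm:main} and the following theorem together contain every assertion of \cite[Theorem 4.1]{MR}. In the proof, the averaging over permutations comes from Dykema, Paulsen and Prakash, \cite{DPP}, and the use of $(z+i)/\sqrt2$ is the device of Regev, Slofstra and Vidick, cf.\ \cite[Proposition 3.2]{MR}.

\begin{theorem}[Musat--R\o rdam and Ozawa, \cite{MR}]\label{thm:schur}
Let $n\ge5$ and let $t\in\Pi_n$ be irrational. Then $S_t$ is factorizable and lies in the closure of $\FMf(2n+1)$. All its ancillas are of type II$_1$, so $S_t\notin\FMf(2n+1)$. If $t$ is an interior point of $\Pi_n$, then $\cR$ is an ancilla for $S_t$.
\end{theorem}

\begin{proof}
For every $t\in\Pi_n$, rational or not, there are projections $p_1,\dots,p_n$ with sum $nt$ in some $M$. For interior points this is Proposition~\ref{prop:sums}, with $M$ a full matrix algebra if $t$ is rational, and $M=\cR$ otherwise. For an endpoint, take the tracial ultraproduct of these examples along a sequence of interior points converging to it. The symmetries
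\[
z_j=\bigoplus_{\sigma\in\mathrm{Sym}(n)}(2p_{\sigma(j)}-1)\in M_{n!}(M),\qquad 1\le j\le n,
\]
have sum $ns$. Moreover, $\tau(z_j)$ does not depend on $j$, and $\tau(z_jz_l)$ does not depend on the pair $j\ne l$. Taking the trace of the sum and of its square gives $\tau(z_j)=s$ and $\tau(z_jz_l)=G_{jl}$. Put
\[
u_0=1,\qquad u_j=z_j,\qquad u_{n+j}=(z_j+i)/\sqrt2,\qquad 1\le j\le n.
\]
These are unitaries with $[\tau(u_ju_l^*)]_{j,l=0}^{2n}=B_t^{(n)}$, so $S_t=T_U$ for $U=\diag(u_0,\dots,u_{2n})$. Thus $M_{n!}(M)$ is an ancilla for $S_t$. Since $t\mapsto S_t$ is continuous and the rational interior points are dense in $\Pi_n$, it remains only to determine the type of an arbitrary ancilla $N$.

Let $W\in M_{2n+1}(N)$ be a unitary with $T_W=S_t$. By Lemma~\ref{lem:linear}, $W=\diag(w_0,\dots,w_{2n})$, where the $w_j$ are unitaries satisfying
\[
\sqrt2\,w_{n+j}=w_j+iw_0\quad(1\le j\le n),\qquad w_1+\dots+w_n=ns\,w_0 .
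\]
As before, we may assume that $w_0=1$. For $1\le j\le n$ we then have $2=(w_j+i)^*(w_j+i)=2+i(w_j^*-w_j)$, so $w_j$ is a symmetry. Hence the elements $(1+w_j)/2$ are $n$ projections with sum $nt$. In a unital representation of $N$ on $\C^d$, their ranks would add up to $ntd$. This is impossible for irrational $t$, so $N$ is of type II$_1$.
\end{proof}

\appendix

\section{Appendix: The extremal values in the hyperfinite II$_1$ factor}

\noindent We show here that the word ``interior'' can be removed from Theorem~\ref{thm:schur}. This goes beyond the statement in \cite{MR}, and for it we quote a result from subfactor theory.

\begin{theorem}[Jones, {\cite[Sections 4 and 5]{Jones}}; Pimsner and Popa, {\cite[Section 5]{PP}}]\label{thm:JPP}
Let $0<t<1$, $t\neq\frac12$, and put $\kappa=t(1-t)$. Let $f_1,f_2,\dots$ be projections in a II$_1$ factor such that $f_jf_lf_j=\kappa f_j$ for $|j-l|=1$, $f_jf_l=f_lf_j$ for $|j-l|\ge2$, and $\tau(wf_j)=\kappa\tau(w)$ for each word $w$ in $1,f_1,\dots,f_{j-1}$. Then $P=\{f_1,f_2,\dots\}''$ and $Q=\{f_2,f_3,\dots\}''$ are factors, and $Q'\cap P$ contains a projection of trace $t$.
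\end{theorem}

\noindent The proof below carries a projection with scalar conditional expectation through a commuting square, an idea due to Popa, \cite{Popa}.

\begin{proposition}
Let $n\ge5$ and let $t$ be an endpoint of $\Pi_n$. Then $nt$ is a sum of $n$ projections in $\cR$, and $\cR$ is an ancilla for $S_t$.
\end{proposition}

\begin{proof}
Write $\cR=\bigotimes_{m\ge1}M_n(\C)$, and let $x^{(m)}$ be the copy of $x\in M_n(\C)$ in the $m$th factor. Consider the projections of the Potts model,
\[
f_1=e_{11}^{(1)},\qquad f_{2m}=\tfrac1nJ^{(m)},\qquad f_{2m+1}=\sum_{j=1}^ne_{jj}^{(m)}e_{jj}^{(m+1)},\qquad m\ge1 .
\]
They satisfy the algebraic relations of Theorem~\ref{thm:JPP} with $\kappa=1/n=t(1-t)$, because $Je_{jj}J=J$ and $e_{jj}Je_{jj}=e_{jj}$. The trace condition also holds. Indeed, let $D\subset M_n(\C)$ be the diagonal. The predecessors of $f_{2m}$ lie in $M_n(\C)^{\otimes(m-1)}\otimes D$, those of $f_{2m+1}$ lie in $M_n(\C)^{\otimes m}$, and in each case the projection has conditional expectation $1/n$ onto the algebra in question. Choose a projection $p\in Q'\cap P$ of trace $t$.

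Let $\theta$ be the automorphism of $\cR$ that conjugates every tensor factor by the cyclic shift, and put $\Psi=\sum_{j=1}^n\theta^j$. Then $\theta$ fixes $Q$ pointwise, and $\Psi(f_1)=1$. By the usual reduction of words, \cite[Section 4.1]{Jones}, each word in the $f_j$ is a multiple of one in which $f_1$ occurs at most once. So the elements $a$ and $af_1b$, with $a,b\in Q$, span an ultraweakly dense subspace of $P$. As $\Psi(a)=na$ and $\Psi(af_1b)=ab$, we get $\Psi(P)\subseteq Q$. Each $\theta^j(p)$ commutes with $Q$, so $\Psi(p)$ is central in the factor $Q$. Taking the trace gives $\sum_{j=1}^n\theta^j(p)=nt$. We can therefore take $M=\cR$ in the proof of Theorem~\ref{thm:schur}.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{On ergodic theorems for free group actions on noncommutative spaces}, Probab. Theory Related Fields \textbf{135} (2006), 520--546.

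\bibitem{BNS} B. V. R. Bhat, S. Nayak and P. Shankar, \emph{On products of symmetries in von Neumann algebras}, J. Operator Theory; cited here after \cite{Mori}.

\bibitem{Connes} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{DPP} K. Dykema, V. I. Paulsen and J. Prakash, \emph{Non-closure of the set of quantum correlations via graphs}, Comm. Math. Phys. \textbf{365} (2019), 1125--1142.

\bibitem{Fillmore} P. A. Fillmore, \emph{On sums of projections}, J. Funct. Anal. \textbf{4} (1969), 146--152.

\bibitem{HM} U. Haagerup and M. Musat, \emph{Factorization and dilation problems for completely positive maps on von Neumann algebras}, Comm. Math. Phys. \textbf{303} (2011), 555--594.

\bibitem{Jones} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

\bibitem{KRS} S. A. Kruglyak, V. I. Rabanovich and Yu. S. Samoilenko, \emph{On sums of projections}, Funct. Anal. Appl. \textbf{36} (2002), 182--195.

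\bibitem{Mori} M. Mori, \emph{On the shape of correlation matrices for unitaries}, arXiv:2308.03345.

\bibitem{MHP} A. M\"uller-Hermes and C. Perry, \emph{All unital qubit channels are $4$-noisy operations}, Lett. Math. Phys. \textbf{109} (2019), 1--9.

\bibitem{Musat} M. Musat, \emph{The Connes--Kirchberg Problem and infinite-dimensional phenomena in quantum information theory}, arXiv:2512.00432.

\bibitem{MR} M. Musat and M. R\o rdam, \emph{Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla} (with an appendix by N. Ozawa), Comm. Math. Phys. \textbf{375} (2020), 1761--1776.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{Popa} S. Popa, \emph{Relative dimension, towers of projections and commuting squares of subfactors}, Pacific J. Math. \textbf{137} (1989), 181--207.

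\bibitem{RS} V. I. Rabanovich and Yu. S. Samoilenko, \emph{When a sum of idempotents or projections is a multiple of the identity}, Funct. Anal. Appl. \textbf{34} (2000), 311--313.

\bibitem{Walter} M. E. Walter, \emph{Algebraic structures determined by $3$ by $3$ matrix geometry}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2129--2131.

\end{thebibliography}
}

\end{document}
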